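\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage{dsfont}
\usepackage{a4}
\usepackage{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\coloneqq}{\mathrel{\mathop:}=}
\newcommand{\applied}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathds{R}}
\newcommand{\N}{\mathds{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cS}{\mathscr{S}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

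\title[Tauberian Theorems for Nonlinear Semigroups]{Tauberian Theorems\\for Nonlinear Strong Feller Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded, convex, eventually strong Feller Markov semigroup on a Polish space converges whenever it is weakly ergodic. Convexity cannot be omitted, but it can be replaced by domination by an ergodic sublinear strong Feller semigroup. For unbounded orbits we obtain convergence of the increments. No irreducibility is assumed.
\end{abstract}

\maketitle

\section{Introduction}

If a Markov process is steered by a controller or by two opponents, or if its law is uncertain, then expected payoffs evolve under a semigroup $(T(t))_{t\geq 0}$ of nonlinear operators on the bounded measurable functions. These operators are sublinear for worst case expectations, convex for control problems, and neither convex nor concave for games. The basic question about them is the same as for linear ones: when does $T(t)f$ converge as $t\to\infty$?

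In the linear case, Doob's theorem \cite{doob} gives convergence for irreducible strong Feller semigroups with an invariant probability measure. Gerlach \cite{gerlach} removed irreducibility by a Tauberian theorem, according to which a strong Feller semigroup converges if its Ces\`aro means do. This has since been extended to positive semigroups without time regularity \cite{gg,ggk}; see also \cite{mt} for the probabilistic theory. All these results depend on a decomposition into ergodic classes or on the structure of positive linear operators.

For nonlinear operators a comparable theory exists on finite state spaces. We refer to \cite{lembersky,sf,ag} for the convex case and to \cite{ln} for general nonexpansive maps. On infinite state spaces, convergence is usually derived from a strong maximum principle or a contraction estimate, which make the limit unique up to a constant; see \cite{bs2} for parabolic equations, \cite{abk} for games and \cite{fz} for sublinear semigroups. The closest recent results are the Harris type theorems of Zhao and Zhao \cite{zz1,zz2} for sublinear semigroups. They give exponential convergence to a constant under a geometric drift condition and a local mixing condition.

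Here we show that the Tauberian theorem holds for nonlinear semigroups, with no drift, mixing or irreducibility condition. For stochastically continuous, eventually strong Feller semigroups our results are as follows.
\begin{enumerate}[(1)]
\item A bounded convex Markovian semigroup converges to a Markovian operator if and only if it is weakly ergodic, and if and only if it is tight in the mean (Corollary \ref{cor:equiv}).
\item Let $\abs{T(t)f-T(t)g}\leq S(t)\abs{f-g}$ for a weakly ergodic sublinear Markovian semigroup $(S(t))_{t\geq0}$. Then a bounded orbit converges whenever its Ces\`aro means do, and all bounded orbits converge if some $T(t)$ is ultra Feller (Theorem \ref{thm:dominated}). The operators $T(t)$ need not be convex or even order preserving.
\item If, in (2), the $T(t)$ are Markovian and $T(t)0/t$ converges to a constant $\lambda$, then $T(t+a)f-T(t)f\to a\lambda$ for all $f$ and $a$. If they are Markovian and convex, then $T(t)0/t$ always converges to a function $\lambda$ and the same conclusion holds (Theorem \ref{thm:increments}).
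\end{enumerate}
Examples show that the Tauberian theorem fails if both convexity and domination are dropped, and that (3) fails for nonconstant $\lambda$ without convexity. In (1)--(3) the operators are required to respect bounded pointwise convergence, as transition kernels do. This may fail under volatility uncertainty, and for that situation we prove a separate version of Doob's theorem, Theorem \ref{thm:doob}. We do not obtain rates of convergence.

The main idea is to maximize $u(t)-u(t+a)-\Phi(a)$, where $u$ is an orbit and $\Phi$ is strictly concave. At a given point of the state space, two nearby times $t$ cannot both be maximizers with the same lag $a>0$. Different times therefore occupy disjoint sets, most of which are too small to be seen by a strong Feller operator. This replaces the strong maximum principle. Comparing an orbit with its time shifts goes back, for Hamilton--Jacobi equations, to Barles and Souganidis \cite{bs1}, and splitting the lag $a$ into $a\pm h$ resembles Ornstein's coupling \cite{ornstein}. In the convex case we also use the scheme of proving convergence first on a critical set, known from \cite{sf,ag,ds}.

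\medskip
Section \ref{sec:operators} provides a reference measure for convex strong Feller operators. Section \ref{sec:osc} contains the oscillation estimates, from which the Tauberian theorems are deduced in Section \ref{sec:main}. Examples are collected in Section \ref{sec:examples}.

\section{Nonlinear strong Feller operators}
\label{sec:operators}

We fix a Polish space $\Omega$ with a compatible metric $d$. The spaces $B_b(\Omega)$ and $C_b(\Omega)$ of real bounded Borel functions and of real bounded continuous functions carry the supremum norm, and $\applied{f}{\mu}\coloneqq\int f\dx\mu$. We write $\psi_n\downarrow0$ for pointwise decreasing convergence. Operators are not assumed to be linear, and convexity and sublinearity are understood pointwise.

\begin{defn}
An operator $T\colon B_b(\Omega)\to B_b(\Omega)$ is called
\begin{enumerate}[(a)]
\item \emph{bp-continuous} if $Tf_n\to Tf$ pointwise whenever $(f_n)$ is bounded and $f_n\to f$ pointwise;
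\item \emph{Markovian} if it is bp-continuous and order preserving and $T(f+c)=Tf+c$ for all $f$ and all $c\in\R$;
\item \emph{strong Feller} if its range lies in $C_b(\Omega)$, and \emph{ultra Feller} if it maps bounded sets to equicontinuous sets;
\item \emph{dominated} by a sublinear Markovian operator $S$ if $\abs{Tf-Tg}\leq S\abs{f-g}$ for all $f,g$.
\end{enumerate}
\end{defn}

The linear Markovian operators are those given by transition kernels. Markovian operators and dominated operators are nonexpansive and bp-continuous, and a sublinear Markovian operator dominates itself. If $T$ is Markovian and dominated by $S$, then adding a large constant to $f$ shows that
\begin{equation}\label{eq:peng}
Tf-Tg\leq S(f-g),
\end{equation}
which is domination in the sense of Peng \cite{peng}.

\begin{lemma}\label{lem:convex}
Let $T$ be convex and Markovian.
\begin{enumerate}[(a)]
\item For each $f\in B_b(\Omega)$ and each probability measure $\mu$ there is a probability measure $\nu$ with $\applied{g-f}{\nu}\leq\applied{Tg-Tf}{\mu}$ for all $g\in B_b(\Omega)$.
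\item If $\norm f,\norm g\leq c$, $\abs{f-g}\leq h\in B_b(\Omega)$ and $\kappa\geq1$, then
\[ \abs{Tf-Tg}\leq\kappa^{-1}\bigl(T(\kappa h)-T0+2c\bigr). \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The continuous convex functional $p\coloneqq\applied{T\,\cdot\,}{\mu}$ has a subgradient $\nu\in B_b(\Omega)^*$ at $f$. Testing with $g\leq f$ and $g=f\pm1$ shows that $\nu\geq0$ and $\nu(\one)=1$. If $A_n\downarrow\emptyset$, then $\nu(\one_{A_n})\leq p(f+\one_{A_n})-p(f)\to0$. So $\nu$ is a measure.

(b) We have $Tf-Tg\leq T(g+h)-Tg\leq\kappa^{-1}(T(g+\kappa h)-Tg)$, where $T(g+\kappa h)\leq T(\kappa h)+c$ and $Tg\geq T0-c$. Now exchange $f$ and $g$.
\end{proof}

\begin{lemma}\label{lem:majorant}
If a bounded sequence of functions $\varphi_n\colon\Omega\to[0,\infty)$ tends to $0$ uniformly on compact sets, then there are $\psi_n\in C_b(\Omega)$ with $\varphi_n\leq\psi_n\downarrow0$.
\end{lemma}
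\begin{proof}
The Lipschitz functions $\psi_n(y)\coloneqq\sup\{\varphi_k(z)-nd(y,z):k\geq n,\ z\in\Omega\}$ decrease and satisfy $\psi_n\geq\varphi_n$. If $\psi_n(y)>\eps>0$ for all $n$, then $\varphi_{k_n}(z_n)>\eps$ for some $k_n\geq n$ and $z_n\to y$, contrary to the assumption.
\end{proof}

The following theorem is our substitute for the existence of transition densities.

\begin{thm}\label{thm:reference}
Let $T$ be convex, Markovian and strong Feller. Then there is a probability measure $m$ with the following property. For each $c>0$ there are $\chi_n\in C_b(\Omega)$ with $\chi_n\downarrow0$ such that
\[ \abs{Tf-Tg}\leq\chi_n\quad\text{whenever }\norm f,\norm g\leq c\text{ and }\applied{\abs{f-g}}{m}\leq 1/n. \]
In particular, $Tf=Tg$ if $f=g$ holds $m$-almost everywhere.
\end{thm}
\begin{proof}
For $x\in\Omega$ and $k\in\N$ let $N_{x,k}$ be the set of all measures $\nu$ as in Lemma \ref{lem:convex}(a) with $\mu=\delta_x$ and $\norm f\leq k$. Testing with $g=f+\kappa\one_A$ gives
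\[ \nu(A)\leq\kappa^{-1}\bigl(T(\kappa\one_A)(x)-T0(x)+2k\bigr)\qquad(\nu\in N_{x,k},\ \kappa\geq1). \]
Hence $N_{x,k}$ is uniformly countably additive. By \cite[Thms IV.9.1, IV.9.2]{dunford}, the members of such a set are absolutely continuous with respect to a single finite measure. Thus we find a probability measure $m$ with $\nu\ll m$ for all $\nu\in N_{x,k}$, all $k$ and all $x$ in a countable dense set. If $f=g$ almost everywhere, then Lemma \ref{lem:convex}(a) yields $Tf=Tg$ on this dense set, and so everywhere.

Let $\varphi_n$ be the pointwise supremum of $\abs{Tf-Tg}$ over all $f,g$ as in the statement. By Lemma \ref{lem:majorant} it suffices to show that $\varphi_n\to0$ uniformly on compact sets. Otherwise there are $\eps>0$, points $z_j\to y$ and functions $f_j,g_j$ of norm at most $c$ with $\applied{\abs{f_j-g_j}}{m}\leq2^{-j}$ and $\abs{Tf_j-Tg_j}(z_j)>\eps$. The functions $h_k\coloneqq\sup_{j\geq k}\abs{f_j-g_j}$ decrease to an $m$-null function. Lemma \ref{lem:convex}(b) and the strong Feller property give
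\[ \eps\leq\kappa^{-1}\bigl(T(\kappa h_k)(y)-T0(y)+2c\bigr). \]
Letting first $k\to\infty$ and then $\kappa\to\infty$, we reach a contradiction.
\end{proof}

\section{Oscillation of orbits}
\label{sec:osc}

A \emph{semigroup} on $B_b(\Omega)$ or $C_b(\Omega)$ is a family $\cT=(T(t))_{t\geq0}$ of operators on that space with $T(0)=I$ and $T(t+s)=T(t)T(s)$. It is \emph{stochastically continuous} if $t\mapsto T(t)f(x)$ is continuous for all $f\in C_b(\Omega)$ and $x\in\Omega$. We call $\cT$ Markovian, convex or sublinear if every $T(t)$ is, and dominated by $\cS=(S(t))_{t\geq0}$ if every $T(t)$ is dominated by $S(t)$.

For a stochastically continuous semigroup of bp-continuous operators, the map $(t,x)\mapsto T(t)f(x)$ is jointly measurable for all $f\in B_b(\Omega)$. Indeed, this holds for continuous $f$ and is preserved under bounded pointwise limits.

We begin with equicontinuous orbits, for which the argument is short and bp-continuity is not needed.

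\begin{thm}\label{thm:doob}
Let $\cT$ and $\cS$ be semigroups on $C_b(\Omega)$ such that $\abs{T(t)f-T(t)g}\leq S(t)\abs{f-g}$ for all $t,f,g$. Let $\cT$ be stochastically continuous, and let each $S(t)$ be sublinear and order preserving and commute with the addition of constants. Assume that
\begin{enumerate}[(a)]
\item $\sup_{t\geq0}S(t)\psi_n\to0$ pointwise whenever $\psi_n\downarrow0$ in $C_b(\Omega)$;
\item there is a probability measure $m$ such that $m(\supp\nu)>0$ for every probability measure $\nu$ satisfying $\applied{\,\cdot\,}{\nu}\leq S(t)(\,\cdot\,)(x)$ for some $t\in[1,2]$ and $x\in\Omega$.
\end{enumerate}
Then every bounded equicontinuous orbit of $\cT$ converges to a fixed point, uniformly on compact sets.
\end{thm}
\begin{proof}
The pointwise closure $Y$ of the orbit is compact and metrizable, and pointwise convergence in $Y$ is uniform on compact sets. By (a) and Lemma \ref{lem:majorant},
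\begin{equation}\label{eq:stable}
\sup_{t\geq0}\abs{T(t)v_n-T(t)v}\to0\quad\text{pointwise if }v_n\to v\text{ in }Y.
\end{equation}
So $\cT$ is a jointly continuous semiflow on $Y$. The $\omega$-limit set $X$ of the orbit is therefore nonempty and compact, and $T(t)X=X$ for all $t$. By \eqref{eq:stable} it suffices to show that $X$ consists of fixed points. For this we fix $\eps>0$ and prove that the function
\[ p(x)\coloneqq\max\bigl\{\abs{T(a)v-v}(x)-\eps\sqrt a: v\in X,\ a\geq0\bigr\} \]
vanishes. Note that $0\leq p\in C_b(\Omega)$. Domination and $T(t)X=X$ give $p\leq S(t)p$, so $S(t)p$ increases with $t$.

We claim that $S(2)p>p$ on $\{p>0\}$. Suppose that $S(2)p(x)=p(x)>0$, and let $(v,a)$ be a maximizer at $x$. Then $a>0$. Choose an orbit $z$ in $X$ with $z(2)=v$. For $0\leq s\leq\min\{a,1\}$ put $g_s\coloneqq\abs{z(s+a)-z(s)}-\eps\sqrt a\leq p$. By the theorems of Hahn--Banach and Daniell, there is a probability measure $\nu_s\leq S(2-s)(\,\cdot\,)(x)$ for which equality holds at $g_s$. Then
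\[ p(x)\leq S(2-s)g_s(x)=\applied{g_s}{\nu_s}\leq\applied{p}{\nu_s}\leq S(2)p(x)=p(x). \]
Hence $F_s\coloneqq\{g_s=p\}$ contains $\supp\nu_s$, and $m(F_s)>0$. Suppose that $y\in F_s\cap F_{s+h}$ with $h>0$ and that the two increments have the same sign at $y$. Then
\begin{align*}
2p(y)+2\eps\sqrt a&\leq\abs{z(s+h+a)-z(s)}(y)+\abs{z(s+a)-z(s+h)}(y)\\
&\leq2p(y)+\eps\sqrt{a+h}+\eps\sqrt{a-h},
\end{align*}
which contradicts strict concavity. So each point lies in at most two of the uncountably many sets $F_s$ of positive measure. This is impossible, and the claim follows.

Now let $x\in\Omega$ and $\rho_0\coloneqq\delta_x$. Choose recursively probability measures $\rho_{k+1}\leq\applied{S(2)\,\cdot\,}{\rho_k}$ with equality at $p$. Then $\applied{p}{\rho_k}$ increases and its increments $\applied{S(2)p-p}{\rho_k}$ tend to $0$. Since $\rho_k\leq S(2k)(\,\cdot\,)(x)$, a weak$^*$ cluster point $\pi\in C_b(\Omega)^*$ of $(\rho_k)$ is a probability measure by (a). It satisfies $\applied{S(2)p-p}{\pi}=0$, so the claim gives $p(x)\leq\applied p\pi=0$.
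\end{proof}

\begin{rem}
Condition (b) holds, with any $m$ of full support, if the supports in question have interior points. This is much weaker than irreducibility. For locally uniformly elliptic Bellman equations, as in \cite{zz2}, condition (b) follows from the strong maximum principle and equicontinuity follows from the Krylov--Safonov estimate. So in that setting the tightness condition (a) suffices for convergence.
\end{rem}

For orbits without any compactness we need a quantitative form of this argument.

\begin{defn}
An \emph{evolution family} is a family $U=(U(t,s))_{t\geq s\geq0}$ of sublinear order preserving operators on $B_b(\Omega)$ which commute with the addition of constants and satisfy $U(t,s)U(s,r)=U(t,r)$. It is \emph{uniformly integrable} with respect to a probability measure $m$ if there are Borel functions $e_n$, tending to $0$ pointwise, such that $U(t,s)\one_A\leq e_n$ whenever $t-s\geq1$ and $m(A)\leq1/n$.
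\end{defn}

Since $\abs h\leq\eps+\norm h\one_{\{\abs h>\eps\}}$, uniform integrability implies that
\begin{equation}\label{eq:ui}
\sup_{t-s\geq1}U(t,s)\abs{h_n}\to0\quad\text{pointwise}
\end{equation}
for every bounded sequence $(h_n)$ with $\applied{\abs{h_n}}{m}\to0$.

\begin{thm}\label{thm:osc}
Let $U$ be an evolution family that is uniformly integrable with respect to $m$. Let $u\colon[0,\infty)\to B_b(\Omega)$ be pointwise continuous, fix $\sigma\in\{-1,1\}$ and put $w(t,a)\coloneqq u(t)-u(t+\sigma a)$. Assume that
\begin{equation}\label{eq:sub}
w(t,a)\leq U(t,s)w(s,a)\qquad(0\leq a\leq s\leq t).
\end{equation}
\begin{enumerate}[(a)]
\item If $u$ is bounded, then $\limsup w(t,a)\leq0$ pointwise as $t\to\infty$ and $a/t\to0$.
\item Let $U(t,s)=S(t-s)$ for a stochastically continuous sublinear Markovian semigroup $\cS$. If $\norm{u(t)-u(s)}\leq c(1+\abs{t-s})$ for some $c$ and $u(t)/t\to0$ pointwise, then $\limsup_{t\to\infty}w(t,a)\leq0$ pointwise for each $a\geq0$.
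\end{enumerate}
\end{thm}
\begin{proof}
Put $L=0$ in case (a) and $L=1$ in case (b). After multiplying $u$ by a positive constant we have $\abs{w(t,a)}\leq1+La$. Fix $x\in\Omega$ and $\eps\in(0,1)$.

\emph{Step 1: a weight.} The measure of $\{e_n>1/4\}$ tends to $0$. So we can fix $N\in\N$ such that $F\coloneqq\{e_N>1/4\}$ satisfies $U(t,s)\one_F(x)\leq\eps$ for $t-s\geq1$. Call a Borel set $A$ \emph{small} if $m(A)\leq1/N$. Then
\begin{equation}\label{eq:small}
U(t,s)\one_A\leq\tfrac14+\one_F\quad\text{for small $A$ and }t-s\geq1.
\end{equation}
Define
\[ W(t)\coloneqq\sum_{k=1}^{\lfloor t\rfloor}U(t,k)\one_F\ \text{ in case (a)},\qquad W(t)\coloneqq\int_0^tS(r)\one_F\dx r\ \text{ in case (b)}. \]
Then $W\geq0$ and $W(t)(x)\leq1+\eps t$. We claim that $U(t,s)W(s)\leq W(t)$ for $t\geq s$, and that for all $t\geq2$ and $y\in\Omega$ one of the following holds:
\begin{enumerate}[(I)]
\item $U(t,t-1)W(t-1)(y)\leq W(t)(y)-\frac12$;
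\item $U(t,s)\one_A(y)\leq\frac34$ for all $s\leq t-2$ and all small $A$.
\end{enumerate}
In case (a), sublinearity gives the first claim, and also
\[ U(t,t-1)W(t-1)\leq W(t)-U(t,k)\one_F,\qquad k=\lfloor t\rfloor. \]
If (I) fails, then $U(t,k)\one_F(y)<\frac12$, and (II) follows from $U(t,s)=U(t,k)U(k,s)$ and \eqref{eq:small}.

In case (b), Lemma \ref{lem:convex}(a) shows that $S(\tau)(\,\cdot\,)(y)$ is a maximum of probability measures. So Fubini's theorem gives $S(\tau)W(s)\leq W(s+\tau)-W(\tau)$. If (I) fails, then $S(r)\one_F(y)<\frac12$ for some $r\leq1$, and (II) follows as before.

\emph{Step 2: a barrier.} Let $C\coloneqq160N^2$. Take $\delta=\frac14$ in case (a) and any $\delta\in(0,\frac14]$ in case (b). For $R\geq8$, $t\in[R/2,2R]$ and $a\in[0,2\delta R]$ put
\begin{gather*}
\Phi(a)\coloneqq C\Bigl(\sqrt{a/R}+La(4\delta-a/R)\Bigr),\qquad b(t)\coloneqq\frac{2R-t+2W(t)}{R},\\
\omega_R\coloneqq\sup_{0\leq r\leq1/R}\abs{w(1,r)},\qquad B(t,a)\coloneqq\Phi(a)+(1+La)b(t)+U(t,1)\omega_R.
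\end{gather*}
By continuity of $u$, the functions $\omega_R\leq2$ are Borel and decrease to $0$ as $R\to\infty$. The three summands of $B$ are nonnegative, and by Step 1
\begin{equation}\label{eq:super}
U(t,s)B(s,a)\leq B(t,a)+(1+La)(t-s)/R.
\end{equation}
We prove that $w\leq B$ on $[R/2,2R]\times[0,2\delta R]$ for all large $R$.

For $t\leq R$ this holds because $b(t)\geq1$. By induction over intervals of length one, we may let $R<t\leq2R$ and assume the inequality for all times in $[R/2,t-1]$ and all lags. Fix $a$ and $y$. If $a\leq1/R$, then $w(t,a)\leq U(t,1)\omega_R\leq B(t,a)$. If (I) holds, then $U(t,t-1)b(t-1)(y)\leq b(t)(y)$, and hence
\[ w(t,a)(y)\leq U(t,t-1)B(t-1,a)(y)\leq B(t,a)(y). \]
So let $a>1/R$ and assume (II). For $s\in[t-2-\delta R,t-2]\subset[R/2,t-1]$ put
\[ \gamma_s\coloneqq4(1+La)(t-s)/R,\qquad E_s\coloneqq\{w(s,a)>B(s,a)-\gamma_s\}. \]
It suffices to find one $s$ for which $E_s$ is small. Indeed, $w(s,a)\leq B(s,a)-\gamma_s+\gamma_s\one_{E_s}$, so that \eqref{eq:sub}, (II) and \eqref{eq:super} then give
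\[ w(t,a)(y)\leq U(t,s)B(s,a)(y)-\gamma_s/4\leq B(t,a)(y). \]

If $a\geq\delta R$, take $s=t-2$. Then $\gamma_s\leq5$ and $E_s\subset\{w(s,a)>\Phi(a)-5\}$. In case (a) this set is empty, since $\Phi(a)\geq C/2$. In case (b) we have $\Phi(a)\geq2C\delta^2R$, while $\sup_{r\leq3R}\applied{\abs{u(r)}}{m}=o(R)$ by dominated convergence. So $E_s$ is small once $R$ exceeds a bound that does not depend on $t$, $a$ or $y$.

If $1/R<a<\delta R$, we show that the $N$ sets $E_s$ with $s=t-2-ja/N$, $0\leq j<N$, are pairwise disjoint. Then one of them is small. Suppose that $z\in E_s\cap E_{s'}$ for two of these times, labelled so that $s'=s+\sigma h$ with $a/N\leq h\leq a$. By the definition of $w$ and the induction hypothesis,
\[ w(s,a)+w(s',a)=w(s,a+h)+w(s',a-h)\leq B(s,a+h)+B(s',a-h). \]
We evaluate at $z$ and use that $\abs{b(s)-b(s')}\leq h/R$ in case (b). This yields
\begin{align*}
2\Phi(a)-\Phi(a+h)-\Phi(a-h)&<\gamma_s+\gamma_{s'}+Lh^2/R\\
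&\leq8(2+3a)/R+9La^2/R\\
&\leq40\sqrt{a/R}+9La^2/R,
\end{align*}
where the last step uses $1/R\leq a\leq R$. On the other hand, $\sqrt{1+\xi}+\sqrt{1-\xi}\leq2-\xi^2/4$ for $\xi\in[0,1]$. Hence the left hand side is at least
\[ C\Bigl(\frac{h^2}{4a^2}\sqrt{a/R}+\frac{2Lh^2}{R}\Bigr)\geq40\sqrt{a/R}+320La^2/R. \]
This contradiction completes the proof that $w\leq B$.

\emph{Step 3: conclusion.} For large $R$ we have $b(2R)(x)\leq5\eps$ and, by \eqref{eq:ui}, $U(2R,1)\omega_R(x)\leq\eps$. Therefore
\[ w(2R,a)(x)\leq C\bigl(\sqrt{a/R}+4L\delta a\bigr)+6\eps(1+La)\qquad(0\leq a\leq2\delta R). \]
This proves (a). Since $C$ does not depend on $\delta$, we obtain (b) by letting $R\to\infty$, $\delta\to0$ and $\eps\to0$, in this order.
\end{proof}

\section{Convergence of ergodic strong Feller semigroups}
\label{sec:main}

In this section $\cT$ and $\cS$ are stochastically continuous semigroups of nonexpansive, bp-continuous operators on $B_b(\Omega)$. We assume that $\sup_{t\leq1}\norm{T(t)0}<\infty$ and that $T(t_0)$ is strong Feller for some $t_0>0$, and likewise for $\cS$. After rescaling time, $T(t)$ and $S(t)$ are strong Feller for all $t\geq1$. When studying an orbit $u(t)=T(t)f$ we may replace $f$ by $T(1)f$, so we always take $u$ to be pointwise continuous. The Ces\`aro means are
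\[ A_tf(x)\coloneqq\frac1t\int_0^tT(s)f(x)\dx s. \]

\begin{defn}
We call $\cT$ \emph{bounded} if $\sup_{t\geq0}\norm{T(t)0}<\infty$. A Markovian semigroup $\cT$ is
\begin{enumerate}[(a)]
\item \emph{weakly ergodic} if $Qf\coloneqq\lim_{t\to\infty}A_tf$ exists pointwise for all $f\in C_b(\Omega)$, and $Q\psi_n\to Q0$ pointwise whenever $\psi_n\downarrow0$ in $C_b(\Omega)$;
\item \emph{tight in the mean} if for all $x\in\Omega$ and $c,\eps>0$ there is a compact set $K$ with $\limsup_{t\to\infty}\bigl(A_t(c\one_{\Omega\setminus K})-A_t0\bigr)(x)\leq\eps$.
\end{enumerate}
\end{defn}

For linear semigroups, Daniell's theorem shows that (a) is the notion used in \cite{gerlach}. Condition (b) is trivially satisfied if $\Omega$ is compact. A semigroup with a fixed point is bounded; in particular, every sublinear semigroup is.

Our first step turns these conditions on the means into an estimate for all times.

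\begin{prop}\label{prop:equi}
Let $\cT$ be bounded, convex and Markovian, and either weakly ergodic or tight in the mean. Let $m$ be the measure from Theorem \ref{thm:reference} for $T(1)$. Then for each $c>0$ the functions
\[ e_n\coloneqq\sup\bigl\{\abs{T(t)f-T(t)g}:t\geq1,\ \norm f,\norm g\leq c,\ \applied{\abs{f-g}}{m}\leq1/n\bigr\} \]
are lower semicontinuous and tend to $0$ pointwise.
\end{prop}
\begin{proof}
Put $M\coloneqq\sup_t\norm{T(t)0}$ and $D(t)f\coloneqq T(t)f-T(t)0$. For every sequence $\psi_n\downarrow0$ in $C_b(\Omega)$ we have
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\int_0^tD(s)\psi_n\dx s=0\quad\text{pointwise}.
\end{equation}
Under weak ergodicity this is part of the definition. Under tightness it follows from Dini's theorem, which gives $\psi_n\leq\eps+\norm{\psi_1}\one_{\Omega\setminus K}$ for large $n$. We improve \eqref{eq:mean} to
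\begin{equation}\label{eq:sup}
\lim_{n\to\infty}\sup_{t\geq0}D(t)\psi_n=0\quad\text{pointwise}.
\end{equation}
Fix $x\in\Omega$ and $\kappa\geq1$. Let $(\chi_k)$ be given by Theorem \ref{thm:reference} for the constant $c'\coloneqq M+\norm{\psi_1}$. By \eqref{eq:mean} and Fatou's lemma, we can choose first $k$ and then $n$ such that
\[ \frac1t\int_0^tD(r)(\kappa\chi_k)(x)\dx r<\frac12\quad\text{and}\quad\frac1t\int_0^t\applied{D(s)\psi_n}{m}\dx s<\frac1{2k} \]
for all $t\geq t_1$, say. Each of the conditions $D(r)(\kappa\chi_k)(x)\leq1$ and $\applied{D(t-r)\psi_n}{m}\leq1/k$ then holds for $r$ in more than half of $[0,t]$. Pick an $r$ satisfying both. The second condition gives $\abs{T(t-r+1)\psi_n-T(t-r+1)0}\leq\chi_k$. Applying Lemma \ref{lem:convex}(b) to $T(r)$ and using the first, we obtain
\[ D(t+1)\psi_n(x)\leq(1+2c')/\kappa\qquad(t\geq t_1). \]
This persists for larger $n$. On $[0,t_1+1]$ the continuous functions $t\mapsto D(t)\psi_n(x)$ decrease to $0$, hence uniformly. As $\kappa$ was arbitrary, \eqref{eq:sup} follows.

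Finally, let $(\chi_n)$ be given by Theorem \ref{thm:reference} for the constant $c$. By Lemma \ref{lem:convex}(b),
\[ e_n\leq\kappa^{-1}\Bigl(\sup_{t\geq0}D(t)(\kappa\chi_n)+2c+2M\Bigr)\qquad(\kappa\geq1), \]
so $e_n\to0$ by \eqref{eq:sup}. Each $e_n$ is a supremum of continuous functions.
\end{proof}

In particular, if $\cS$ is sublinear, Markovian and weakly ergodic, then $(S(t-s))_{t\geq s\geq0}$ is a uniformly integrable evolution family. A convex semigroup gives rise to an evolution family by differentiation along an orbit.

\begin{lemma}\label{lem:derivative}
Let $\cT$ be convex and Markovian and let $u$ be an orbit. Then
\[ U(t,s)h\coloneqq\inf_{\theta>0}\theta^{-1}\bigl(T(t-s)(u(s)+\theta h)-u(t)\bigr) \]
defines an evolution family, and for all $g\in B_b(\Omega)$
\begin{equation}\label{eq:tangent}
-U(t,s)(u(s)-g)\leq U(t,s)(g-u(s))\leq T(t-s)g-u(t).
\end{equation}
In particular, \eqref{eq:sub} holds for both signs $\sigma$.
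\end{lemma}
\begin{proof}
The difference quotients increase with $\theta$ and are bounded by $\norm h$. So $U(t,s)h\in B_b(\Omega)$ is a directional derivative of a convex map, and is therefore sublinear in $h$. Clearly $U(t,s)$ preserves order and commutes with the addition of constants. Sublinearity and the choice $\theta=1$ give \eqref{eq:tangent}, and $g=u(s+\sigma a)$ gives \eqref{eq:sub}.

Let $h_\eta$ be the quotient with parameter $\eta$ in the definition of $U(s,r)h$. The expression $\theta^{-1}(T(t-s)(u(s)+\theta h_\eta)-u(t))$ increases in both $\theta$ and $\eta$. Its infimum along $\theta=\eta$ is $U(t,r)h$. By bp-continuity, its infimum first over $\eta$ and then over $\theta$ is $U(t,s)U(s,r)h$. So the two agree.
\end{proof}

The measures in the next lemma play the role of the distributions of an optimally controlled process.

\begin{lemma}\label{lem:occupation}
In the situation of Lemma \ref{lem:derivative}, let $U$ be uniformly integrable with respect to $m$, and let $x\in\Omega$. Then there are probability measures $\rho_{n,k}$, $1\leq k\leq n$, with uniformly integrable $m$-densities such that
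\begin{equation}\label{eq:rho}
\applied{g-u(n-k)}{\rho_{n,k}}\leq T(k)g(x)-u(n)(x)\qquad(g\in B_b(\Omega)).
\end{equation}
Every sequence of integers tending to $\infty$ has a subsequence $(n_j)$ along which $\pi_n\coloneqq\frac1n\sum_{k=1}^n\rho_{n,k}$ converges weakly in $L^1(m)$ to a probability measure $\pi\ll m$. This measure satisfies
\begin{equation}\label{eq:mather}
\applied{T(1)g-g}{\pi}\geq\limsup_{j\to\infty}u(n_j)(x)/n_j\qquad(g\in B_b(\Omega)).
\end{equation}
\end{lemma}
\begin{proof}
Starting from $\rho_{n,0}\coloneqq\delta_x$, Lemma \ref{lem:convex}(a) yields probability measures with
\[ \applied{g-u(n-k)}{\rho_{n,k}}\leq\applied{T(1)g-u(n-k+1)}{\rho_{n,k-1}}\qquad(g\in B_b(\Omega)). \]
Iteration gives \eqref{eq:rho}. Hence $\rho_{n,k}(A)\leq U(n,n-k)\one_A(x)$, which implies uniform integrability. The subsequence exists by the Dunford--Pettis theorem. Summing the displayed inequality over $k$, we get
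\[ u(n)(x)-\norm{u(0)}\leq n\applied{T(1)g-g}{\pi_n}+2\norm{T(1)g}, \]
and \eqref{eq:mather} follows.
\end{proof}

We come to the three Tauberian theorems. The first requires neither convexity nor monotonicity of $\cT$.

\begin{thm}\label{thm:dominated}
Let $\cT$ be bounded and dominated by a weakly ergodic sublinear Markovian semigroup $\cS$, and let $f\in B_b(\Omega)$.
\begin{enumerate}[(a)]
\item For each $x\in\Omega$, $T(t)f(x)$ converges as $t\to\infty$ if and only if $A_tf(x)$ does.
\item If $T(t_n)f$ converges pointwise for some sequence $t_n\to\infty$, then $T(t)f$ converges to a fixed point of $\cT$, uniformly on compact sets.
\item If $T(t_1)$ is ultra Feller for some $t_1>0$, then all orbits converge. The convergence is uniform on compact subsets of $\Omega$ and on bounded sets of initial values.
\end{enumerate}
\end{thm}
\begin{proof}
Let $u$ be the orbit of $f$, and let $m$ be the measure from Proposition \ref{prop:equi} for $\cS$. On $\Omega\times\{-1,1\}$ define $\tilde u(t)(x,\pm1)\coloneqq\pm u(t)(x)$ and
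\[ \tilde U(t,s)h(x,\pm1)\coloneqq S(t-s)\bigl(\max\{h(\,\cdot\,,1),h(\,\cdot\,,-1)\}\bigr)(x). \]
This evolution family is uniformly integrable with respect to the product of $m$ and the uniform distribution. By domination, $\tilde u$ satisfies \eqref{eq:sub} with $\sigma=1$. So Theorem \ref{thm:osc}(a) gives
\begin{equation}\label{eq:slow}
u(t+a)-u(t)\to0\quad\text{pointwise as }t\to\infty,\ a/t\to0.
\end{equation}

(a) If $A_tf(x)\to\ell$, then for each $\delta>0$ the average of $u(\,\cdot\,)(x)$ over $[t,(1+\delta)t]$ tends to $\ell$. By \eqref{eq:slow} this forces $u(t)(x)\to\ell$. The converse is clear.

(b) Let $u(t_n)\to v$ pointwise. By \eqref{eq:slow} and bp-continuity, $v$ is a fixed point. Hence $\abs{u(t_n+t)-v}\leq S(t)\abs{u(t_n)-v}$, and \eqref{eq:ui} shows that $u(t)\to v$ pointwise. Finally, $\abs{u(t+1)-v}\leq S(1)\abs{u(t)-v}$ tends to $0$ uniformly on compact sets, by Theorem \ref{thm:reference} and Dini's theorem.

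(c) By the Arzel\`a--Ascoli theorem and (b), the limit $Qf\coloneqq\lim T(t)f$ exists for all $f$. Let $(f_n)$ be bounded and $s_n\to\infty$. It suffices to show that a subsequence of $T(s_n+1)f_n-Qf_n$ tends to $0$ uniformly on compact sets. So we may assume that $T(t_1)f_n\to g$ pointwise. By \eqref{eq:ui},
\[ \sup_{t\geq1}\abs{T(t+t_1)f_n-T(t)g}\to0\quad\text{pointwise}. \]
Hence both $Qf_n$ and $T(s_n)f_n$ tend to $Qg$ pointwise. We conclude as in (b) from $\abs{T(s_n+1)f_n-Qf_n}\leq S(1)\abs{T(s_n)f_n-Qf_n}$.
\end{proof}

\begin{rem}
If $\cT=\cS$ is linear, then $T(2)$ is ultra Feller \cite[\S1.5]{revuz}, and (c) states that the transition probabilities converge in total variation. Thus we recover the theorem of \cite{gerlach} by a different proof.
\end{rem}

In the presence of running payoffs, orbits typically grow linearly. The part of the Ces\`aro mean is then taken by the average payoff $T(t)0/t$. For games its limit need not exist, even on a finite state space \cite{vigeral}. For control problems, its existence under other compactness assumptions is due to Renault \cite{renault}. Both references concern discrete time.

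\begin{thm}\label{thm:increments}
Let $\cT$ be Markovian and dominated by a weakly ergodic sublinear Markovian semigroup $\cS$. Assume that
\begin{enumerate}[(a)]
\item $T(t)0/t$ converges pointwise to a constant, or that
\item $\cT$ is convex.
\end{enumerate}
Then $\lambda\coloneqq\lim_{t\to\infty}T(t)0/t$ exists pointwise, and
\[ \lim_{t\to\infty}\bigl(T(t+a)f-T(t)f\bigr)=a\lambda\quad\text{pointwise} \]
for all $f\in B_b(\Omega)$ and $a\geq0$.
\end{thm}
\begin{proof}
Let $u$ be the orbit of $f$, and let $m$ be the measure from Proposition \ref{prop:equi} for $\cS$. By nonexpansiveness, $u(t)-T(t)0$ is bounded and $\norm{u(t)-u(s)}\leq c(1+\abs{t-s})$ for some $c$. In case (a), \eqref{eq:peng} shows that Theorem \ref{thm:osc}(b) applies to $u(t)-t\lambda$ for both signs, and we are done.

In case (b) let $U$ be as in Lemma \ref{lem:derivative}. By \eqref{eq:peng} we have $U(t,s)\leq S(t-s)$, so $U$ is uniformly integrable.

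\emph{Existence of $\lambda$.} Fix $x$, and let $\lambda^-$ and $\lambda^+$ be the lower and upper limits of $u(n)(x)/n$. Take $\pi$ from Lemma \ref{lem:occupation} along a sequence realizing $\lambda^+$. Choose integers $l_i\to\infty$ realizing $\lambda^-$ such that $u(l_i)/l_i$ has a weak$^*$ limit $v$ in $L^\infty(m)$. By \eqref{eq:mather} we have $\applied{u(l)-u(0)}{\pi}\geq l\lambda^+$, so $\applied v\pi\geq\lambda^+$. Inserting $g=u(l_i)$ in \eqref{eq:rho} and dividing by $l_i$ gives $\applied{v}{\rho_{n,k}}\leq\lambda^-$ for all $n,k$. Hence $\applied v\pi\leq\lambda^-$, and $\lambda^-=\lambda^+$. Thus $\lambda\in B_b(\Omega)$ exists.

\emph{Upper bound.} Insert $g=u(l)$ in \eqref{eq:tangent}, divide by $l$ and let $l\to\infty$. Since $U(t,s)$ is dominated by $S(t-s)$, it is bp-continuous, and we obtain $U(t,s)\lambda\leq\lambda$. Therefore $w(t,a)\coloneqq u(t)-u(t-a)-a\lambda$ satisfies
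\[ w(t,a)\leq U(t,s)\bigl(w(s,a)+a\lambda\bigr)-a\lambda\leq S(t-s)w(s,a). \]
Fix $a$ and put $\Delta(t)\coloneqq u(t+a)-u(t)-a\lambda$. Theorem \ref{thm:osc}(b), applied to $u(t)-t\lambda$ with $\sigma=-1$, gives $\limsup_{t\to\infty}\Delta(t)\leq0$ pointwise.

\emph{Lower bound.} The upper bound implies $\applied{\Delta(s)^+}{m}\to0$. Since $\applied{u(s)-s\lambda}{m}=o(s)$, telescoping gives $\int_{t/3}^{2t/3}\applied{\Delta(s)}{m}\dx s=o(t)$. So there are $s=s(t)\in[t/3,2t/3]$ with $\applied{\abs{\Delta(s)}}{m}\to0$. The functions
\[ h_t\coloneqq u(s)-u(s+a)+\frac as\,u(s)=-\Delta(s)+a\Bigl(\frac{u(s)}s-\lambda\Bigr) \]
are then uniformly bounded for $t\geq3$ and tend to $0$ in $L^1(m)$. Using \eqref{eq:tangent} with $g=u(s+a)$ and with $g=0$, we find
\[ u(t)-u(t+a)\leq U(t,s)\Bigl(h_t-\frac as\,u(s)\Bigr)\leq U(t,s)h_t+\frac as\bigl(T(t-s)0-u(t)\bigr). \]
By \eqref{eq:ui} and the definition of $\lambda$, the right hand side tends to $-a\lambda$ pointwise.
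\end{proof}

For bounded convex semigroups, neither domination nor the ultra Feller property is needed.

\begin{thm}\label{thm:convex}
Let $\cT$ be bounded, convex and Markovian, and either weakly ergodic or tight in the mean. Then there is a Markovian operator $Q$ such that $T(t)f\to Qf$ uniformly on compact sets for every $f\in B_b(\Omega)$.
\end{thm}
\begin{proof}
Let $u$ be the orbit of $f$, let $m$ be as in Proposition \ref{prop:equi} and let $U$ be as in Lemma \ref{lem:derivative}. Since $U(t,s)\one_A\leq T(t-s)(u(s)+\one_A)-T(t-s)u(s)$, the family $U$ is uniformly integrable. Theorem \ref{thm:osc}(a), used with both signs, shows that $u$ satisfies \eqref{eq:slow}.

\emph{A candidate for the limit.} By weak compactness and Mazur's lemma, there are convex combinations $g_n$ of $\{u(k):k\in\N,\ k\geq n\}$ which converge in $L^2(m)$ to some $v\in B_b(\Omega)$. By Proposition \ref{prop:equi},
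\[ r_n\coloneqq\sup_{t\geq1}\abs{T(t)g_n-T(t)v}\to0\quad\text{pointwise}. \]
Convexity gives $T(1)g_n\leq g_n+\sup_{k\geq n}\abs{u(k+1)-u(k)}$. Hence $T(1)v\leq v$ almost everywhere, and so $T(2)v\leq T(1)v$ everywhere. Thus $(T(k)v)_{k\geq1}$ decreases to some $V\in B_b(\Omega)$ with $T(1)V=V$. If $g_n=\sum_i\alpha_iu(k_i)$, then $V-r_n\leq T(k)g_n\leq\sum_i\alpha_iu(k_i+k)$. Letting $k\to\infty$ and then $n\to\infty$, we obtain from \eqref{eq:slow} that
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}u(k)\geq V.
\end{equation}

\emph{Convergence on a critical set.} Fix $x$. Take $(n_j)$ and $\pi$ from Lemma \ref{lem:occupation} such that $u(n_j)(x)\to\limsup_nu(n)(x)$. Since $u$ is bounded, \eqref{eq:mather} reads $\applied{T(1)g}{\pi}\geq\applied g\pi$. So $\applied{u(k)}{\pi}$ increases, and its limit is
\[ \lim_{n\to\infty}\applied{g_n}{\pi}=\applied v\pi\leq\applied V\pi. \]
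Together with \eqref{eq:liminf} this yields $\applied{\abs{u(k)-V}}{\pi}\to0$. Let $Z$ be the zero set of the $m$-density of $\pi$. Then $\one_{\Omega\setminus Z}\abs{u(l)-V}\to0$ in $L^1(m)$, and by uniform integrability
\[ \beta_l\coloneqq\sup_{1\leq k\leq n}\applied{\one_{\Omega\setminus Z}\abs{u(l)-V}}{\rho_{n,k}}\to0\qquad(l\to\infty), \]
where the supremum runs over both $k$ and $n$.

\emph{Convergence everywhere.} Let $c\coloneqq\sup_l\norm{u(l)-V}$. Inserting $g=V$ in \eqref{eq:rho} and averaging over $k$ gives
\[ u(n)(x)-V(x)\leq\frac1n\sum_{k=1}^n\applied{u(n-k)-V}{\rho_{n,k}}\leq c\,\pi_n(Z)+\frac1n\sum_{l=0}^{n-1}\beta_l. \]
Along $(n_j)$ the right hand side tends to $c\,\pi(Z)=0$. With \eqref{eq:liminf} and \eqref{eq:slow} it follows that $u(t)\to V$ pointwise. As $u(t+1)-V=T(1)u(t)-T(1)V$, Theorem \ref{thm:reference} and Dini's theorem show that the convergence is uniform on compact sets. The limit operator $Q$ preserves order and commutes with the addition of constants, and it is bp-continuous by Proposition \ref{prop:equi}.
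\end{proof}

\begin{cor}\label{cor:equiv}
For a bounded convex Markovian semigroup $\cT$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\cT$ is tight in the mean.
\item $\cT$ is weakly ergodic.
\item There is a Markovian retraction $Q$ onto the set of fixed points of $\cT$ such that $T(t)f\to Qf$ uniformly on compact sets for every $f\in B_b(\Omega)$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:convex}, each of (i) and (ii) implies (iii); note that $T(t)Q=Q$ by bp-continuity. Clearly (iii) implies (ii). Assume (iii), and let $m$ be the measure from Theorem \ref{thm:reference} for $T(1)$. Choose increasing compact sets $K_n$ with $m(K_n)\to1$. Since $Qf=QT(1)f$ depends only on the $m$-equivalence class of $f$, we have $Q(c\one_{\Omega\setminus K_n})\to Q0$. This gives (i).
\end{proof}

\section{Examples}
\label{sec:examples}

\begin{ex}\label{ex:games}
Let $(P(t))_{t\geq0}$ be a stochastically continuous linear Markovian semigroup which is strong Feller for all $t>0$. It may come from a diffusion satisfying the parabolic H\"ormander condition, or be the identity on a countable discrete space. Let $G$ be a Markovian operator dominated by a sublinear Markovian operator $H$. For instance, take finitely many transition kernels $K_{ij}$ and payoffs $r_{ij}\in B_b(\Omega)$, let $Gf(x)$ be the value of the matrix game $(K_{ij}f(x)+r_{ij}(x))_{i,j}$, and let $Hf=\max_{i,j}K_{ij}f$. Picard iteration in
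\[ u(t)=e^{-t}P(t)f+\int_0^te^{-r}P(r)Gu(t-r)\dx r \]
yields a stochastically continuous Markovian semigroup $\cT$. It is dominated by the semigroup $\cS$ obtained from $H$ in place of $G$. On bounded sets, $T(\eps)$ and $S(\eps)$ differ by $O(\eps)$ from the ultra Feller operator $P(\eps)$. Hence $T(t)$ and $S(t)$ are ultra Feller for all $t>0$.

Suppose that $\cS$ is tight in the mean, and thus weakly ergodic. If $T(t)v=v+\lambda t$ for some $v\in B_b(\Omega)$ and $\lambda\in\R$, then Theorem \ref{thm:dominated} shows that $T(t)f-\lambda t$ converges for every $f$. No communication between the states is required, and the players may be able to close off parts of the state space.
\end{ex}

\begin{ex}
In Theorem \ref{thm:increments}(a) the limit has to be constant. In Example \ref{ex:games} let $\Omega=\{1,2,3\}$, $P(t)=I$, $\varphi(s)=(s+\sin s)/2$ and
\[ Gf=\bigl(f_1+1,\ f_2,\ f_2+\varphi(f_1-f_2)\bigr),\qquad Hf=\bigl(f_1,\ f_2,\ \max\{f_1,f_2\}\bigr). \]
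Then $T(t)0=\bigl(t,\ 0,\ \frac{t-1}2+\frac{\sin t-\cos t}4+\frac34e^{-t}\bigr)$. So $T(t)0/t$ converges, but $T(t+1)0-T(t)0$ does not.
\end{ex}

\begin{ex}\label{ex:nonconvex}
The Tauberian theorem fails for general Markovian semigroups. On $\Omega=\R/2\pi\mathds{Z}$ consider
\[ u_t=u_x+F(u_{xx}),\qquad F(q)=(q-1)^+-(-q-1)^+. \]
The viscosity solutions \cite{cil} define an order preserving, stochastically continuous semigroup $\cT$ on $C(\Omega)$, which fixes $0$ and commutes with the addition of constants. Let $(P(t))_{t\geq0}$ be the semigroup of $u_t=u_x+u_{xx}$. Since $\abs{F(q)-q}\leq1$, comparison gives $\norm{T(t)f-P(t)f}\leq t$. Therefore
\[ T(t)f\coloneqq\lim_{\eps\downarrow0}T(t-\eps)P(\eps)f\qquad(t>0) \]
extends $\cT$ to $B_b(\Omega)$, the limit being uniform in $x$ and $f$. The approximating operators are Markovian and ultra Feller, and hence so is $T(t)$.

Relatively compact orbits of a nonexpansive semigroup are asymptotically almost periodic \cite{dafermos}, so the Ces\`aro means converge. Their limit is nonexpansive, so $\cT$ is weakly ergodic by Dini's theorem. But $\cos(x+t)$ is a periodic orbit.
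\end{ex}

\begin{ex}
Nor can bp-continuity be omitted from Theorem \ref{thm:convex}. On the same circle, the Hopf--Lax semigroup
\[ T(t)f(x)=\sup_{z\in\R}\Bigl(f(x+t+z)-\abs z-\frac{z^2}{2t}\Bigr) \]
is a variant of an example in \cite{bs1}. It is convex, order preserving, stochastically continuous and ultra Feller for $t>0$. It fixes $0$ and commutes with the addition of constants, and its Ces\`aro means converge as in Example \ref{ex:nonconvex}. Again $\cos(x+t)$ is an orbit.
\end{ex}

\end{document}
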